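\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\FCCO{\mathcal F_\mathrm{CCO}^\infty}
\newcommand\FU{\mathcal F_\mathrm{unit}}

\title{Unit circular ones, rotation numbers,\\ and unit circular-arc graphs and bigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1974, Tucker determined which proper circular-arc graphs can be represented by arcs of equal length. His theorem can be read as a statement about augmented adjacency matrices. We solve the corresponding problem for arbitrary matrices: we find all minimal forbidden submatrices for the incidence matrices of equal arcs and points on a circle, and we give a certifying linear-time recognition algorithm. This yields all minimal forbidden induced subgraphs for the unit circular-arc bigraphs of Basu, Das, Ghosh, and Sen, and a linear-time algorithm for recognizing them. We then determine how restrictive equal lengths are. Asymptotically, exactly one half of all proper circular-arc graphs are unit circular-arc graphs, and the same holds for bigraphs. In particular, there are $(1+o(1))\,4^{n-2}/\sqrt{\pi n}$ unit circular-arc graphs on $n$ vertices.
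\end{abstract}

\section{Introduction}

A family of intervals or arcs is \emph{proper} if none of its members properly contains another, and \emph{unit} if all its members have the same length. On the line, the two conditions define the same intersection graphs, by a theorem of Roberts~\cite{Roberts}. They also define the same bipartite intersection graphs, by a theorem of Sen and Sanyal~\cite{SenSanyal}. On the circle, they do not. Tucker described the difference by means of certain graphs $CI(n,k)$ on $2n$ vertices, built from $n$ long arcs and $n$ short arcs.

\begin{thm}[\cite{Tucker74}]\label{thm:Tucker}
A proper circular-arc graph is a unit circular-arc graph if and only if it has no induced $CI(n,k)$ with $n>2k$ and $\gcd(n,k)=1$.
\end{thm}

A polynomial-time recognition algorithm for unit circular-arc graphs came three decades later~\cite{DGMST}. Linear-time algorithms are due to Lin and Szwarcfiter~\cite{LS} and to Kaplan and Nussbaum~\cite{KN}; see also Soulignac~\cite{Soulignac}.

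The \emph{bipartite intersection graph} of two families of arcs has a vertex for each arc, and two arcs are adjacent when they intersect and belong to different families. It is a \emph{proper circular-arc bigraph} if each family is proper, and a \emph{unit circular-arc bigraph} if all the arcs have the same length. The two families then form a \emph{proper} or a \emph{unit bimodel}. Basu, Das, Ghosh, and Sen~\cite{Basu} characterized both classes through their biadjacency matrices and showed that the second is strictly smaller. Safe~\cite{Safe} extended Tucker's theory of proper circular-arc graphs~\cite{TuckerPhD} to arbitrary matrices. He thereby obtained the minimal forbidden induced subgraphs and a linear-time recognition algorithm for proper circular-arc bigraphs. To our knowledge, neither was known for unit circular-arc bigraphs. Recent related work concerns vertex orderings of circular-arc bigraphs~\cite{PaulDas} and unit intervals with open and closed ends~\cite{DSK}.

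We say that a binary matrix has the \emph{unit circular ones property} if, on a circle of circumference $1$, its rows can be assigned arcs of a common length $\beta\in(0,1)$, and its columns points that are not endpoints of these arcs, so that an entry is $1$ exactly when the arc contains the point. After a perturbation, all points and endpoints are distinct and rational. So these are, up to permutations, the submatrices of the circulant matrices whose rows consist of consecutive ones.

For integers $0<b<a$, let $K(a,b)$ be the matrix with rows and columns indexed by $\mathbb Z_{2a}$ in which row $s$ has its ones in the columns
\[ s,\,s+1,\ldots,s+2b\quad\text{if $s$ is even},\qquad s+1,\ldots,s+2b-1\quad\text{if $s$ is odd}. \]
For instance,
\[ K(2,1)=\begin{pmatrix}1&1&1&0\\0&0&1&0\\1&0&1&1\\1&0&0&0\end{pmatrix}. \]
Let $\FCCO$ be Safe's set of minimal forbidden submatrices for the proper case, which we recall in Section~\ref{sec:defs}, and put
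\[ \FU=\FCCO\cup\{K(a,b)\colon\,0<b<a,\ \gcd(a,b)=1\}. \]

\begin{thm}\label{thm:main}
The minimal forbidden submatrices for the unit circular ones property are, up to permutations of rows and columns, precisely the members of $\FU$.
\end{thm}

We also find in linear time either a representation or a member of $\FU$ (Theorem~\ref{thm:algo}). Both results carry over to unit circular-arc bigraphs (Theorem~\ref{thm:bigraphs}).

A list of obstructions does not say whether equal lengths are the rule or the exception. Hanlon~\cite{Hanlon} counted unit interval graphs in 1982, but we know of no such result for unit circular-arc graphs. Our second main theorem answers the question for both graphs and bigraphs.

\begin{thm}\label{thm:half}
The numbers of graphs on $n$ vertices in the following classes, counted up to isomorphism, are asymptotic to $\kappa\,4^n/\sqrt{\pi n}$, where $\kappa$ is given by
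\[ \begin{array}{l|cc}
 &\text{proper}&\text{unit}\\\hline
 \text{circular-arc graphs}&1/8&1/16\\
 \text{circular-arc bigraphs}&1/16&1/32
\end{array} \]
In each case, the proportion of the proper ones that are unit tends to $1/2$.
\end{thm}

A proper circular-arc bigraph that is not unit turns out to contain just one type of obstruction. Its order is typically proportional to $\sqrt n$, and we find its limit distribution (Corollary~\ref{cor:law}).

All these results come from attaching two rotation numbers to a proper model. The arcs can be given equal lengths exactly when these numbers differ. For graphs, the comparison of two extremal ways of winding around the circle goes back to Tucker~\cite{Tucker74} and is central to~\cite{DGMST,KN,Soulignac}. Finite monotone dynamics on the circle were also studied by Adamaszek, Adams, and Motta~\cite{AAM}. The key to Theorem~\ref{thm:half} is an exact count of the models whose two rotation numbers coincide (Theorem~\ref{thm:exact}).

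Section~\ref{sec:defs} fixes notation and introduces cyclic systems, our encoding of proper models. Section~\ref{sec:unit} contains the characterization and the algorithm for matrices, and Section~\ref{sec:graphs} translates them to bigraphs and graphs. Section~\ref{sec:count} is devoted to enumeration. A binomial identity is proved in Appendix~\ref{sec:app}.

\section{Definitions and preliminaries}\label{sec:defs}

\subsection*{Matrices, graphs, and algorithms}

Matrices are binary and nonempty, and a row is identified with the set of columns in which it has a $1$. A matrix \emph{contains} another if the latter is one of its submatrices up to permutations of rows and columns. \emph{Complementing} a matrix exchanges zeros and ones. The \emph{augmented adjacency matrix} of a graph is its adjacency matrix with ones on the diagonal. \emph{Linear time} means time linear in the total number of rows, columns, and ones, or of vertices and edges.

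Two arcs of length $\theta$ intersect if and only if their midpoints are at distance at most $\theta$. Taking $\beta=2\theta$, and lengthening arcs slightly to avoid ties, we see that a matrix has the unit circular ones property if and only if it is the biadjacency matrix of a unit bimodel. Constant matrices satisfy both conditions trivially.

\subsection*{Circularly compatible ones property}

Let $M_I^*(k)$ be the edge-vertex incidence matrix of a cycle of length $k\geq3$, with a zero column added. The set $\FCCO$ consists of the matrices $M_I^*(k)$, the matrices
\[ \begin{pmatrix}1&0&0&0\\1&1&0&0\\1&1&1&0\\0&1&0&0\end{pmatrix},\quad
\begin{pmatrix}1&0&0&0\\1&1&0&0\\1&1&1&0\\1&0&1&0\end{pmatrix},\quad
\begin{pmatrix}1&1&1&0&0\\0&1&1&1&0\\0&0&1&0&0\end{pmatrix},\quad
\begin{pmatrix}1&0&0&1\\1&1&0&0\\1&1&1&0\\0&1&0&0\end{pmatrix}, \]
and everything obtained from these by complementing and transposing. We use Tucker's \emph{circularly compatible ones property} only through the following two results.

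\begin{thm}[\cite{Safe}]\label{thm:Safe}
A biadjacency matrix $M$ of a bipartite graph $G$ has the circularly compatible ones property if and only if $G$ is a proper circular-arc bigraph. The minimal forbidden submatrices for this property are the members of $\FCCO$. In linear time, one can find either such a submatrix of $M$ or a proper bimodel with biadjacency matrix $M$.
\end{thm}

\begin{thm}[\cite{TuckerPhD,Tucker74}; see also \cite{Golumbic}]\label{thm:pca}
A graph is a proper circular-arc graph if and only if its augmented adjacency matrix has the circularly compatible ones property. Every such graph is represented by a proper family of arcs with distinct endpoints in which no two arcs cover the circle.
\end{thm}

\subsection*{Cyclic systems}

Let $h\in\{1,2\}$; the first value will serve for graphs and the second for matrices. A \emph{system} consists of \emph{layers} $V_1,\ldots,V_h$, each a copy of $\mathbb Z$, positive integer \emph{periods} $n_1,\ldots,n_h$, and a map $f$. Write $\sigma v=v+n_t$ for $v\in V_t$. We require that $f$ send $V_t$ to $V_{t+1}$ (indices modulo $h$), be nondecreasing, and commute with $\sigma$. The \emph{order} of the system is the sum $n$ of its periods. An \emph{isomorphism} of systems with the same periods translates each layer and carries one map to the other. Automorphisms are counted modulo $\sigma$. They act freely on the points modulo $\sigma$, since an automorphism fixing one layer fixes its image under $f$.

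Put $f_-(v)=f(v)$ and $f_+(v)=f(v)+1$. Each of these maps has a periodic orbit on the finite set of points modulo $\sigma$. The set of all points lying over such an orbit is a \emph{lower cycle} or an \emph{upper cycle}, respectively. On a cycle $A$, the corresponding map is an increasing bijection from each layer to the next. So $A$ has the same number $a$ of points per period in every layer, and $h$ applications of the map advance each point of $A$ by the same number $b$ of places along $A$. As $A$ comes from a single orbit, $\gcd(a,b)=1$. By monotonicity, $b/a$ equals the \emph{rotation number}
\[ \rho_\pm=\lim_{k\to\infty}\frac{f_\pm^{hk}(v)-v}{kn_1}\qquad(v\in V_1), \]
which does not depend on $v$ or on the cycle. Clearly $\rho_-\leq\rho_+$. The system is \emph{locked at $b/a$} if $\rho_-=\rho_+=b/a$, and \emph{unlocked} if $\rho_-<\rho_+$. Fractions $b/a$ are always in lowest terms with $a\geq1$.

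\begin{lem}\label{lem:alternate}
Let $A$ and $B$ be different cycles, of the same or of different kinds, with the same rotation number. Then they are disjoint and alternate in every layer. Moving each point one step along its own cycle preserves the order of $A\cup B$.
\end{lem}
\begin{proof}
Let $g\leq g'$ be the maps of $A$ and $B$, and let $b/a$ be their rotation number. Take $u\in A$ and $v\in B$ in the same layer. If $u\leq v$, then $g(u)<g'(v)$. This is immediate when $g\neq g'$, and otherwise holds because different periodic orbits of one map are disjoint. After $ha$ steps, the pair $(u,v)$ becomes $(\sigma^bu,\sigma^bv)$. Hence $u=v$ is impossible, and $u>v$ forces $g(u)>g'(v)$. Thus the order is preserved. The intervals between consecutive points of $A$ are permuted transitively modulo $\sigma$, so they all contain the same number of points of $B$. This number is one, as both cycles have $a$ points per period.
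\end{proof}

\section{Unit circular ones property}\label{sec:unit}

We first decide when a system can be drawn with equal lengths. We then encode proper bimodels as systems and show that each locked one contains a matrix $K(a,b)$.

\subsection{Realizations}

A \emph{realization} of a system is a real number $\theta$ together with a real function $p$, increasing on each layer, such that, for every point $v$,
\begin{equation}\label{eq:real}
 p(\sigma v)=p(v)+1\qquad\text{and}\qquad p(f_-(v))<p(v)+\theta<p(f_+(v)).
\end{equation}
The use of a circulation in the next proof is due to Lin and Szwarcfiter~\cite{LS}, who treated graphs.

\begin{lem}\label{lem:real}
A system has a realization with a given $\theta$ if and only if $\rho_-<h\theta<\rho_+$. For an unlocked system of order $n$, a realization by rationals with a common denominator $O(n^2)$ can be found in $O(n)$ time.
\end{lem}
\begin{proof}
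Summing~\eqref{eq:real} along a lower cycle and along an upper cycle gives $\rho_-<h\theta<\rho_+$.

Suppose that the system is unlocked. Call $[v,v+1]$ the \emph{gap} $v$, and draw an edge $(v,w)$ from gap $v$ to gap $w$ whenever $f(v)\leq w\leq f(v+1)$. Modulo $\sigma$, this is a directed multigraph with $n$ nodes and $2n$ edges.

We claim that it is strongly connected. Otherwise, there is a nonempty proper $\sigma$-invariant set $U$ of gaps that no edge leaves. Every gap has an entering edge, so $U$ contains no entire layer. If $v\in U$, then by induction all gaps between $f_-^k(v)$ and $f_+^k(v+1)$ lie in $U$. These two points therefore stay at distance less than $n$. Hence $\rho_-=\rho_+$, a contradiction.

Choose an out-tree and an in-tree with a common root. For each edge, send one unit of flow from the root to its tail along the out-tree, across the edge, and back along the in-tree. This gives a positive circulation with values $O(n)$, which can be computed in $O(n)$ time by summing over subtrees. The total flow $N$ through one period is the same in every layer. Define $p$ by letting $p(v+1)-p(v)$ be the flow through gap $v$ divided by $N$.

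Order the edges leaving $V_t$ lexicographically; both their tails and their heads are then nondecreasing. Lay them out in this order on a line, as consecutive segments whose lengths are their flows divided by $N$. After a translation, the segments with head $w$ fill $[p(w),p(w+1)]$. By conservation of flow, those with tail $v$ fill $[p(v)+\theta_t,p(v+1)+\theta_t]$, for a constant $\theta_t$. The point $p(v)+\theta_t$ separates the segments $(v-1,f(v))$ and $(v,f(v))$, so it lies strictly between $p(f_-(v))$ and $p(f_+(v))$. If $h=2$, we translate $p$ on $V_2$ to make $\theta_1=\theta_2$. This is a realization with denominator $2N=O(n^2)$.

Finally, add an increasing amount of flow to the edges $(v,f(v))$ with $v$ in a lower cycle. For such $v$, the edges with head $f(v)$ that precede $(v,f(v))$ keep their flow, while $N\to\infty$. So $p(v)+\theta-p(f_-(v))\to0$, and $h\theta\to\rho_-$. Using instead the edges $(v-1,f(v))$ with $v$ in an upper cycle gives $h\theta\to\rho_+$. Realizations form a convex set, so every intermediate value occurs.
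\end{proof}

\subsection{Models}

Let $u$ be a point of a system and let $v$ lie in the next layer. We say that $u$ and $v$ \emph{meet} if $v\leq f(u)$ and $u\leq f(v)$. If we put $d(u)=\max\{v\colon f(v)<u\}$, the points meeting $u$ form the interval $(d(u),f(u)]$. The system is a \emph{model} if
\[ d(u)\leq f(u)\leq\sigma d(u)\qquad\text{for all }u\in V_1. \]
A two-layer model \emph{represents} the $n_1\times n_2$ matrix whose rows are these intervals modulo $\sigma$. Its map on $V_2$ is recovered from $d$ by $f(v)=\max\{u\colon d(u)<v\}$.

For one layer, the condition says that $u\leq f(u)$ and $f^2(u)<\sigma u$, and the model represents a graph in the same way. Its \emph{double}, formed by two copies of the layer and of $f$, represents the augmented adjacency matrix of that graph. Doubling multiplies both rotation numbers by two.

\begin{lem}\label{lem:model}
\begin{enumerate}[(i)]
\item Every matrix with the circularly compatible ones property has a model, which can be found in linear time. Every proper circular-arc graph has a one-layer model.
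\item A matrix with an unlocked model has the unit circular ones property. A graph with an unlocked one-layer model is a unit circular-arc graph.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Lift a proper bimodel given by Theorem~\ref{thm:Safe} to the line. Index the intervals of each family by $\mathbb Z$ so that both endpoints are nondecreasing. For a row interval $u$, let $d(u)$ be the last column interval ending before $u$ starts, and let $e(u)$ be the last one starting no later than $u$ ends. Then $d$ and $f=\min\{e,\sigma d\}$ define a model. One sweep through the endpoints computes it. For a graph, lift the arcs of Theorem~\ref{thm:pca} and let $f(u)$ be the last interval starting before $u$ ends.

(ii) In a realization, $u$ and $v$ meet if and only if $|p(u)-p(v)|<\theta$, and equality does not occur. If $0<\theta<1/2$, take the arcs $[p(u),p(u)+\theta]$ modulo $1$. Otherwise the matrix is constant, or the graph is complete.
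\end{proof}

A model of a matrix \emph{restricts} to a model of any submatrix: delete the corresponding points, and round each value of $f$ down to a remaining point. This rounds $f_-$ down and $f_+$ up. So the rotation numbers $\rho'_\pm$ of the restriction satisfy
\begin{equation}\label{eq:restrict}
 \rho'_-\leq\rho_-\leq\rho_+\leq\rho'_+.
\end{equation}

\subsection{Matrices $K$}

\begin{lem}\label{lem:locked}
If a model of $M$ is locked at $b/a$, then $0<b<a$ and $M$ contains $K(a,b)$.
\end{lem}
\begin{proof}
Restrict the model to the union of a lower cycle and an upper cycle. By Lemma~\ref{lem:alternate}, we can number the remaining points of each layer by $\mathbb Z$, with the lower cycle at the even numbers, so that a step along either cycle sends $s\in V_2$ to $s\in V_1$ and $s\in V_1$ to $s+2b\in V_2$. Let $\epsilon(s)\in\{0,1\}$ be the parity of $s$. The restricted map is
\begin{equation}\label{eq:K}
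 f(s)=s+2b-\epsilon(s)\quad\text{on }V_1,\qquad f(s)=s-\epsilon(s)\quad\text{on }V_2,
\end{equation}
and both periods are $2a$. Thus $d(s)=s-1+\epsilon(s)$ on $V_1$. The inequalities $d(s)\leq f(s)\leq d(s)+2a$ give $0<b<a$, and the intervals $(d(s),f(s)]$ are the rows of $K(a,b)$.
\end{proof}

\begin{lem}\label{lem:K}
If $0<b<a$ and $\gcd(a,b)=1$, then $K(a,b)$ is a minimal forbidden submatrix for the unit circular ones property.
\end{lem}
\begin{proof}
Suppose that $K(a,b)$ is represented by distinct points and by arcs of length $\beta$. The difference of two equal arcs is connected, so the difference of two rows consists of circularly consecutive points. For even $s$, subtracting rows $s+1$ and $s-1$ from row $s$ leaves $\{s,s+1\}$ and $\{s+2b-1,s+2b\}$, respectively. Hence the points appear in their natural circular order, up to reflection. Lift them to increasing reals $p(s)$ with $p(s+2a)=p(s)+1$. No row is empty or full, so
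\[ \beta>p(s+2b)-p(s)\quad\text{for even $s$},\qquad\beta<p(s+2b)-p(s)\quad\text{for odd $s$}. \]
Summing over one period gives both $a\beta>b$ and $a\beta<b$, a contradiction.

For minimality, observe that~\eqref{eq:K} defines a model of $K(a,b)$ locked at $b/a$. If its restriction to a proper submatrix were locked, then it would be locked at $b/a$ by~\eqref{eq:restrict}. That submatrix would contain $K(a,b)$ by Lemma~\ref{lem:locked}, which is impossible. So the restriction is unlocked, and Lemma~\ref{lem:model} applies.
\end{proof}

\subsection{Forbidden submatrix characterization}

A matrix may have many models. The next result shows that it is enough to test any one of them.

\begin{thm}\label{thm:anymodel}
Fix any model of a matrix $M$. Then $M$ has the unit circular ones property if and only if the model is unlocked. For coprime $0<b<a$, the matrix $M$ contains $K(a,b)$ if and only if the model is locked at $b/a$.
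\end{thm}
\begin{proof}
The first assertion follows from Lemmas~\ref{lem:model}, \ref{lem:locked}, and~\ref{lem:K}. One direction of the second is Lemma~\ref{lem:locked}. Conversely, the restriction of the model to a copy of $K(a,b)$ is locked, say at $b'/a'$. Then $K(a,b)$ contains $K(a',b')$. Minimality gives $a'=a$, and the row sums give $b'=b$. Now apply~\eqref{eq:restrict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The property is inherited by submatrices. Since unit bimodels are proper, Theorem~\ref{thm:Safe} and Lemma~\ref{lem:K} show that no member of $\FU$ has it. If $M$ contains no member of $\FU$, then $M$ has a model, and this model is unlocked by Lemma~\ref{lem:locked}. So $M$ has the property.

It remains to check that no member of $\FCCO$ properly contains some $K(a,b)$. For the sporadic members, this holds because $K(a,b)$ has at least four rows and four columns. For the others, note that $K(a,b)$ has a row with at least three ones and a row with at least three zeros, whereas $M_I^*(k)$ and its transpose have at most two ones per row.
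\end{proof}

\subsection{Linear-time recognition algorithm}

\begin{thm}\label{thm:algo}
Given any matrix $M$, one can find in linear time either a unit bimodel with biadjacency matrix $M$ or a member of $\FU$ contained in $M$. If $M$ has $n$ rows and columns in total, the endpoints of the bimodel are rationals with a common denominator $O(n^2)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:Safe} and Lemma~\ref{lem:model}, we obtain a member of $\FCCO$ or a model of $M$. In the latter case, iterate $f_-$ and $f_+$ modulo $\sigma$ until a point repeats. This finds a lower cycle, an upper cycle, and both rotation numbers in $O(n)$ time. If the numbers are equal, the rows and columns of the two cycles form a matrix $K(a,b)$, by the proof of Lemma~\ref{lem:locked}. Otherwise, Lemmas~\ref{lem:real} and~\ref{lem:model} produce the bimodel.
\end{proof}

\section{Unit circular-arc bigraphs and graphs}\label{sec:graphs}

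Let $H(a,b)$ be the bipartite graph with biadjacency matrix $K(a,b)$. It is connected and has $4a$ vertices and $4ab$ edges, so these graphs are pairwise nonisomorphic.

\begin{thm}\label{thm:bigraphs}
Among bipartite graphs, the minimal forbidden induced subgraphs for unit circular-arc bigraphs are those for proper circular-arc bigraphs together with the graphs $H(a,b)$ for coprime $0<b<a$. Given a bipartite graph, one can find in linear time either a unit bimodel or one of these induced subgraphs. A proper circular-arc bigraph contains $H(a,b)$ as an induced subgraph for at most one coprime pair $(a,b)$.
\end{thm}
\begin{proof}
The substitution $s\mapsto-s$ in both indices turns $K(a,b)$ into its transpose. As $H(a,b)$ is connected, a bipartite graph has an induced $H(a,b)$ if and only if any given biadjacency matrix of it contains $K(a,b)$. By Theorem~\ref{thm:Safe}, containing a member of $\FCCO$ does not depend on the bipartition either. The assertions now follow from Theorems~\ref{thm:main}, \ref{thm:anymodel}, and~\ref{thm:algo}.
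\end{proof}

The next result shows that the class in Theorem~\ref{thm:Tucker} is the special case of augmented adjacency matrices.

\begin{thm}\label{thm:graphs}
For a graph $G$, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $G$ is a unit circular-arc graph;
\item the augmented adjacency matrix of $G$ has the unit circular ones property;
\item $G$ has a one-layer model, and every such model is unlocked.
\end{enumerate}
\end{thm}
\begin{proof}
Two copies of a unit family form a unit bimodel, so (i) implies (ii). If (ii) holds, then $G$ has a one-layer model by Theorems~\ref{thm:Safe} and~\ref{thm:pca} and Lemma~\ref{lem:model}. The double of any such model is unlocked by Theorem~\ref{thm:anymodel}, which gives (iii). Lemma~\ref{lem:model} shows that (iii) implies (i).
\end{proof}

\section{Enumeration}\label{sec:count}

We count systems exactly in Subsection~\ref{ssec:systems}. In Subsection~\ref{ssec:unique}, we show that a typical system is determined by the graph it represents. Theorem~\ref{thm:half} is derived in Subsection~\ref{ssec:half}.

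\subsection{Counting systems}\label{ssec:systems}

Let $c=1+xc^2$ be the generating function of the Catalan numbers, and let $q=xc^2$. Since $q=x(1+q)^2$, Lagrange inversion gives
\begin{equation}\label{eq:Lagrange}
 [x^n]\,q^j=\frac jn\binom{2n}{n-j}.
\end{equation}
We need the following identity, which is proved in Appendix~\ref{sec:app}. Transfer matrices of this kind are familiar from the enumeration of Lorentzian triangulations~\cite{DGK}.

\begin{lem}\label{lem:trace}
For integers $\ell\geq1$ and $m\geq0$, with subscripts taken modulo $\ell$,
\[ \sum_{w_1,\ldots,w_\ell\geq0}\ \prod_{t=1}^\ell\binom{w_t+w_{t+1}+m}{w_t}x^{w_t}=\frac{c^{(m+1)\ell}}{1-q^\ell}. \]
\end{lem}

The \emph{mass} of a set of systems is the sum, over its isomorphism classes, of the reciprocals of the numbers of automorphisms.

\begin{thm}\label{thm:exact}
Among systems with $h$ layers and order $n$, those with $\rho_-=b/a$ and those locked at $b/a$ have masses
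\[ \frac hn\sum_{k\geq1}\binom{2n}{n-hka}\qquad\text{and}\qquad\frac{2h}n\sum_{k\geq1}\binom{2n}{n-2hka}, \]
respectively.
\end{thm}
\begin{proof}
Put $\ell=ha$ and $z=q^\ell$. We cut a system along its cycles and count the resulting pieces.

A \emph{strip} of type $(\delta,\delta')\in\{-,+\}^2$ consists of integers $w_t\geq0$ and nondecreasing maps $g_t\colon\{0,\ldots,w_t+1\}\to\mathbb Z$, for $t\in\mathbb Z_\ell$, such that
\[ g_t(0)=\begin{cases}0&\text{if }\delta=-,\\-1&\text{if }\delta=+,\end{cases}\qquad
g_t(w_t+1)=\begin{cases}w_{t+1}+1&\text{if }\delta'=-,\\w_{t+1}&\text{if }\delta'=+.\end{cases} \]
Its \emph{size} is $\sum_t(w_t+1)$. The $w_t$ interior values of $g_t$ range over $w_{t+1}+m+1$ integers, where $m=1$ for the types $(-,-)$ and $(+,+)$, $m=0$ for $(-,+)$, and $m=2$ for $(+,-)$. So there are $\binom{w_t+w_{t+1}+m}{w_t}$ choices for $g_t$. By Lemma~\ref{lem:trace}, the generating functions of strips by size, arranged by type, form the matrix
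\[ W=\frac z{1-z}\,J,\qquad\text{where}\quad J=\begin{pmatrix}1&c^{-\ell}\\c^{\ell}&1\end{pmatrix}. \]

A \emph{lower cut} of a strip is a choice of $u_t\in\{1,\ldots,w_t\}$ with $g_t(u_t)=u_{t+1}$ for all $t$. An \emph{upper cut} is defined by $g_t(u_t)+1=u_{t+1}$ instead. The argument of Lemma~\ref{lem:alternate} shows that different cuts are disjoint and occur in the same order for every $t$. Hence each strip is, in a unique way, a concatenation of strips without cuts whose types match at the junctions. If $E$ is the matrix of generating functions of strips without cuts, then $I+W=(I-E)^{-1}$. Since $J^2=2J$, this gives
\[ E=\frac z{1+z}\,J. \]
In the same way, cutting only at lower cuts shows that the strips of type $(-,-)$ without lower cuts have generating function $W_{--}/(1+W_{--})=z$.

Now take a system with $\rho_-=b/a$, and mark a point $v_0\in V_1$ of a lower cycle $A$. The points $v_t=f^t(v_0)$, for $0\leq t<\ell$, represent all points of $A$ modulo $\sigma$. Restricting $f$ to the interval from each $v_t$ to the next point of $A$ in its layer gives a strip of type $(-,-)$, whose size is the order of the system.

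This is a bijection between isomorphism classes of marked systems and strips of type $(-,-)$. Indeed, $a$ and $b$ determine how $f$ and $\sigma$ act on the ordered set $A$, and any strip can be used to fill the intervals between its points. By Lemma~\ref{lem:alternate}, the cuts correspond exactly to the other cycles with rotation number $b/a$. In particular, the system is unlocked if and only if the strip has no upper cut.

A system with $k$ lower cycles has $ka$ possible marks modulo $\sigma$, on which its automorphisms act freely. So the generating functions for the masses of all systems with $\rho_-=b/a$, and of the unlocked ones, are
\[ \sum_{k\geq1}\frac{z^k}{ka}=-\frac1a\log(1-z)\qquad\text{and}\qquad\sum_{k\geq1}\frac{E_{--}^k}{ka}=\frac1a\log(1+z). \]
Their difference is $-\frac1a\log(1-z^2)$. Extracting coefficients with~\eqref{eq:Lagrange} gives both formulas.
\end{proof}

\subsection{Uniqueness of models}\label{ssec:unique}

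Call a system \emph{central} if $\rho_->0$ and $\rho_+<h/2$. By monotonicity and periodicity, this means that $f_-^2(u)>u$ and $f_+^2(u)<\sigma u$ for all $u\in V_1$. Equivalently,
\begin{equation}\label{eq:central}
 d(u+1)<f(u)\qquad\text{and}\qquad f(u+1)<\sigma d(u)\qquad\text{for all }u\in V_1.
\end{equation}
So a central system is a model in which consecutive rows intersect but do not cover all columns. The graph or bigraph it represents is connected. It is also a proper circular-arc graph or bigraph. For $h=1$, let the arc of $u$ run from $u$ to a point of the real interval $(f(u),f(u)+1)$. For $h=2$, let the arc of row $u$ run from a point of $(d(u),d(u)+1)$ to a point of $(f(u),f(u)+1)$, and use tiny arcs for the columns. In both cases, choose the endpoints increasing in $u$.

The \emph{reflection} of a system is obtained by reversing every layer and replacing $f(u)$ by the point $d(u)+1$. This preserves the meeting relation and condition~\eqref{eq:central}. The \emph{transpose} of a two-layer system is obtained by exchanging its layers, which preserves both rotation numbers.

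The next lemma is a version, for our models, of the rigidity results of K\"obler, Kuhnert, and Verbitsky~\cite{KKV}.

\begin{lem}\label{lem:unique}
If a matrix or a graph has a central model, then each of its models is isomorphic to that model or to its reflection.
\end{lem}
\begin{proof}
Consider first a matrix. Call two different rows, regarded as sets, \emph{linked} if they intersect and their union omits some column. By~\eqref{eq:central}, no row is empty or full, and links connect all the different rows.

Fix any model. If $s$ is linked to $r$, then the interval of $s$ arises from that of $r$ by moving both ends in one direction: the trailing end by $|r-s|$ and the leading end by $|s-r|$. We claim that, if $s$ and $t$ are both linked to $r$, the matrix determines whether their directions from $r$ agree.

If $r-s$ and $r-t$ are nonempty, each is a proper initial or final segment of $r$, and the directions agree if and only if one contains the other. If $s-r$ and $t-r$ are nonempty, the same argument applies within the complement of $r$. Otherwise, we may assume $s\subsetneq r\subsetneq t$. Equal directions would then put the interval of $s$ strictly inside that of $t$ at both ends, contrary to monotonicity. This proves the claim.

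By connectedness, one direction determines all the others. Hence the matrix determines the multiset of intervals up to rotation and reflection. Sorting the intervals recovers $d$ and $f$ up to a translation of $V_1$.

For a graph, apply this to the doubles of two models $f$ and $f'$. After a reflection if needed, there are integers $i,j$ with $f'(u+i)=f(u)+j$ and $f'(u+j)=f(u)+i$ for all $u$. As $f'$ is nondecreasing, $i=j$.
\end{proof}

As a by-product, we obtain all possible arc lengths.

\begin{cor}
If a matrix has a central model, then it can be represented by points and arcs of length $\beta$ if and only if $\rho_-<\beta<\rho_+$.
\end{cor}
\begin{proof}
After a perturbation, the points and the midpoints of the arcs realize some model of the matrix with $\theta=\beta/2$. Apply Lemmas~\ref{lem:real} and~\ref{lem:unique}.
\end{proof}

\subsection{Counting graphs and bigraphs}\label{ssec:half}

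\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $B_n=\binom{2n}n\sim4^n/\sqrt{\pi n}$. We first discard two families of systems, each with $o(B_n)$ isomorphism classes.

\emph{Symmetric systems.} Call a system \emph{symmetric} if it has a nontrivial automorphism, or is isomorphic to its reflection, its transpose, or the reflection of its transpose. Encode a system by $h$ cyclic words with $2n$ letters in total. The word of a layer has a letter $S_v$ for each of its points $v$. It also has a letter $T_u$ for each point $u$ of the preceding layer, placed in order between $S_{f(u)}$ and $S_{f(u)+1}$. Once the subscripts are erased, the words correspond to only polynomially many systems with $|\rho_-|\leq3$, because only the relative translations have been lost.

A symmetry permutes the $2n$ positions, carrying words to words and preserving or reversing cyclic order. There are polynomially many such permutations. None that comes from a symmetry fixes a position: automorphisms act freely, a transposition exchanges the words, and a symmetry involving a reflection exchanges $S$ and $T$. So at most $n$ letters determine the rest. There are therefore only $n^{O(1)}2^n$ symmetric systems with $|\rho_-|\leq3$. In this range, mass and number of isomorphism classes agree up to $o(B_n)$.

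\emph{Marginal systems.} Call a system with $\rho_-=b/a$ \emph{marginal} if $|b|\leq h$ or $|b-ha/2|\leq h$. For each $a$, this allows $O(1)$ values of $b$. An integer $j\leq n$ has $O(n^{1/4})$ divisors, so by Theorem~\ref{thm:exact} the marginal systems have mass $O(4^nn^{-3/4})=o(B_n)$.

For $v$ in a lower cycle, $f_+(v)$ is at most the point of that cycle following $f(v)$. Hence $\rho_+\leq(b+h)/a$. It follows that every noncentral system with $\rho_+\geq0$ and $\rho_-\leq h/2$ is marginal. These two inequalities hold whenever $0\leq\rho_-<h/2$. They also hold for every model, since its defining conditions give $f_+^2(u)>u$ and $f_-^2(u)<\sigma u$.

\emph{The count.} Up to $o(B_n)$ isomorphism classes, the following three sets therefore coincide: the models, the central systems, and the systems with $0\leq\rho_-<h/2$. Sum the formulas of Theorem~\ref{thm:exact} over this last range. A pair $(k,b/a)$ corresponds to integers $j=ka$ and $i=kb$ with $0\leq i<hj/2$. So the total mass and the locked mass are
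\begin{equation}\label{eq:sums}
 \frac hn\sum_{j\geq1}\Big\lceil\frac{hj}2\Big\rceil\binom{2n}{n-hj}\sim\frac{B_n}4
 \qquad\text{and}\qquad
 \frac{2h}n\sum_{j\geq1}\Big\lceil\frac{hj}2\Big\rceil\binom{2n}{n-2hj}\sim\frac{B_n}8.
\end{equation}
Here we used Riemann sums for $\int_0^\infty se^{-s^2}ds=1/2$. They are justified because $\binom{2n}{n-j}/B_n$ is at most $e^{-j^2/(2n)}$, and is asymptotic to $e^{-j^2/n}$ for $j=O(\sqrt n)$.

By Lemma~\ref{lem:model}, every proper circular-arc graph, and every proper circular-arc bigraph with $n\geq2$, has a model. A bigraph with a central model is connected, so its biadjacency matrix is unique up to permutations and transposition. By Lemma~\ref{lem:unique}, the nonsymmetric central systems thus correspond to the graphs they represent two to one for $h=1$, and four to one for $h=2$. By Theorems~\ref{thm:anymodel} and~\ref{thm:graphs}, the graph or bigraph is unit exactly when the system is unlocked. Dividing~\eqref{eq:sums} by $2h$ gives asymptotically $B_n/(8h)$ proper ones and $B_n/(16h)$ unit ones.
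\end{proof}

Our last result shows that no finite list of obstructions detects a positive proportion of the proper circular-arc bigraphs that are not unit.

\begin{cor}\label{cor:law}
Choose uniformly an isomorphism class of proper circular-arc bigraphs on $n$ vertices that are not unit. Let $X_n$ be the order of its minimal forbidden induced subgraph, which is unique up to isomorphism. For every $t>0$,
\[ \lim_{n\to\infty}\Pr\big(X_n>t\sqrt n\big)=\frac6{\pi^2}\sum_{k\geq1}\frac{e^{-k^2t^2}}{k^2}. \]
\end{cor}
\begin{proof}
By Theorem~\ref{thm:anymodel}, $X_n=4a$ when the model is locked at $b/a$. There are $\varphi(a)$ choices of $b$, where $\varphi$ is Euler's function. By Theorem~\ref{thm:exact} and the preceding proof, the probability equals
\[ \frac{32}{nB_n}\sum_{k\geq1}\ \sum_{a>t\sqrt n/4}\varphi(a)\binom{2n}{n-4ka}+o(1). \]
Since $\sum_{a\leq y}\varphi(a)\sim3y^2/\pi^2$, partial summation and the binomial estimates above show that this tends to
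\[ \frac{192}{\pi^2}\sum_{k\geq1}\int_{t/4}^\infty s\,e^{-16k^2s^2}\,ds=\frac6{\pi^2}\sum_{k\geq1}\frac{e^{-k^2t^2}}{k^2}.\qedhere \]
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Fix $0<x<1/4$ and let $\psi(y)=x/(1-y)$. This function maps the disc $|y|\leq1/2$ into the smaller disc $|y|\leq2x$. For $F$ analytic on the first disc, put
\[ (\mathcal TF)(y)=(1-y)^{-m-1}F(\psi(y)). \]
The coefficient of $y^w$ in $\mathcal T(y^{w'})$ is $x^{w'}\binom{w+w'+m}{w}$. So the sum in the lemma, whose terms are nonnegative, equals $\sum_{w\geq0}[y^w]\,\mathcal T^\ell(y^w)$. Writing $\psi^t$ for the $t$-th iterate, we have
\[ \mathcal T^\ell(y^w)=R(y)\,\big(\psi^\ell(y)\big)^w,\qquad\text{where}\quad R(y)=\prod_{t=0}^{\ell-1}\big(1-\psi^t(y)\big)^{-m-1}. \]
By Cauchy's formula and summation of a geometric series, the sum is
\[ \frac1{2\pi i}\oint_{|y|=1/2}\frac{R(y)}{y-\psi^\ell(y)}\,dy. \]
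By Rouch\'e's theorem, the denominator has exactly one zero inside the contour. It is the fixed point $y_0=xc$ of $\psi$. Since $1/(1-y_0)=c$ and $\psi'(y_0)=xc^2=q$, the residue there is $c^{(m+1)\ell}/(1-q^\ell)$.
\end{proof}

\end{document}
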